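\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\mathrm{Aut}_{\mathcal O}}

\title[Bounded Chow forms and flag domains]{Bounded Chow forms, cycle spaces
and automorphisms of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an open orbit of a real form $G_0$ of a complex semisimple group
$G$ in a flag manifold $Z=G/Q$. Huckleberry proved that the cycle space
$\mathcal C_q(D)$ is Kobayashi-hyperbolic. A short and elementary proof of
this theorem is given. It consists in normalizing the Chow forms of the
cycles in $D$ so that they vary holomorphically and stay bounded, which
embeds $\mathcal C_q(D)$ in a ball. A direct proof is also given of his
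theorem that $\Aut(D)$ is a Lie group, unless $D$ is holomorphically convex
with nontrivial Remmert reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple Lie group, $Q$ a parabolic
subgroup and $Z=G/Q$ the corresponding \emph{flag manifold}, of dimension
$n$. An open orbit $D\subset Z$ of a connected real form $G_0$ of $G$ is a
\emph{flag domain}. We keep the standing assumptions of Huckleberry's paper
\cite{H2}: $G_0$ is simple and neither $G_0$ nor $D$ is compact. The group
$G$ need not be simple. Passing to a finite cover, we take it to be
simply connected.

Choose a maximal compact subgroup $K_0\subset G_0$, with complexification
$K\subset G$. By a theorem of Wolf (\cite{W}), precisely one $K_0$-orbit
$C_0=K_0.z_0$ in $D$ is a complex submanifold, and $C_0=K.z_0$. This is the
\emph{base cycle}. We put $q:=\dim_{\mathbb C}C_0$ and arrange that $Q$ is
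the isotropy group of $z_0$. As in \cite{H2}, $\mathcal C_q(Z)$ is the
irreducible component through $C_0$ of the Chow variety of effective
$q$-cycles in $Z$, and $\mathcal C_q(D)$ is its open subset of cycles whose
support $|C|$ lies in $D$.

Our principal aim is a simple proof of the main theorem of \cite{H2}. That
theorem is the first assertion below.

\begin{theorem}\label{hyp}
The cycle space $\mathcal C_q(D)$ is Kobayashi-hyperbolic. In fact it admits
an injective holomorphic map into a Euclidean ball.
\end{theorem}

The idea is as follows. In an equivariant projective embedding of $Z$ there
is a linear subspace of codimension $q+1$ which misses $D$. We move this
subspace by products of unipotent one-parameter subgroups of $G_0$ and
evaluate the Chow form of a cycle on it. For a cycle in $D$ the result is a
polynomial of bounded degree without real zeros. Such a polynomial has
bounded argument at real points, and this is enough to write down a bounded
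holomorphic normalization of the Chow form.

Hyperbolicity was first proved for the smaller space of $G$-translates of
$C_0$ in $D$ (\cite{H1}, see also \cite{FH,FHW}). For $\mathcal C_q(D)$ the
only earlier proof known to us is that of \cite{H2}. It starts from the
Schubert slice theorem and the Cartier property of incidence divisors.
Degeneration of cycles and Poincar\'e duality then show that the associated
linear systems define a map with finite fibers on $\mathcal C_q(D)$. It
concludes with a general position theorem, Stein factorization and the
hyperbolicity of the complement of $2k+1$ hyperplanes in general position in
$\mathbb P_k$. None of these results is used here.

What we retain from that work is the idea of using Schubert cells of a Borel
subgroup adapted to an Iwasawa decomposition, together with the elementary
Lemma~\ref{miss} (cf.\ \cite{H1,HW,FHW}). Lemma~\ref{linear} combines a
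standard property of extremal Pl\"ucker coordinates (cf.\ \cite{FZ},
Lemma 3.4) with the device, familiar from Hodge algebras (\cite{DEP}), of
adding up the coordinates of equal rank. Our bound on arguments has a
precedent in the complex convexity theorem of Gindikin and Kr\"otz for the
crown domain (\cite{GK}).

In \cite{H2} hyperbolicity is applied to prove a second main result, which
we also recover.

\begin{theorem}\label{aut}
Exclude the case where $D$ is holomorphically convex and its Remmert
reduction has positive-dimensional fibers. Then $\Aut(D)$, with the
compact-open topology, is a Lie group and its action on $D$ is smooth. More
precisely, either $D$ is a bounded symmetric domain or $\Aut(D)$ is the
stabilizer of $D$ in $\Aut(Z)$.
\end{theorem}

For the identity component of $\Aut(D)$ a simpler argument was later given
in \cite{H3}, where it is noted that the full group is not covered. That
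argument rests on a finiteness theorem of Koll\'ar (\cite{Ko}), proved with
chains of cycles; finiteness also follows from the pseudoconcavity
established in \cite{HHL}. We deduce Theorem~\ref{aut} from the extension of
sections of line bundles from $D$ to $Z$ (Proposition~\ref{extension}). This
extension statement is a special case of the main theorem of \cite{Ko}, but
we prove it directly, without chains of cycles or cycle spaces. The proof
uses an observation of Fernando and Kac on locally finite operators
(\cite{Fe,Ka}) and is in the spirit of Harish-Chandra's work on highest
weight modules (\cite{HC}).

Theorem~\ref{hyp} is proved in \S\ref{s:hyp} and Theorem~\ref{aut} in
\S\ref{s:aut}. The two sections are independent.

\section{Hyperbolicity via Chow forms}\label{s:hyp}

Realize $Z\subset\mathbb P(V)$ as the orbit of the highest weight line in an
irreducible $G$-module $V$, and let $d$ be the degree of $C_0$. Let $W$ be
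the space of polynomials on $(V^*)^{q+1}$ which are homogeneous of degree
$d$ in each argument, and fix a Hermitian norm on $W$.

We recall the classical description of the Chow variety (\cite{GKZ},
Chapters 3 and 4). An effective $q$-cycle $C$ of degree $d$ has a
\emph{Chow form} $F\in W\setminus\{0\}$, unique up to a scalar, and
\begin{equation}\label{chow}
F(\xi_0,\ldots,\xi_q)=0\iff
\xi_0,\ldots,\xi_q\text{ have a common zero on }|C|.
\end{equation}
The map $C\mapsto[F]$ identifies $\mathcal C_q(Z)$ with a closed subvariety
of $\mathbb P(W)$.

\subsection*{A linear section which misses $D$}

Fix an Iwasawa decomposition $G_0=A_0N_0K_0$ and a Borel subgroup $B$ of $G$
containing the connected solvable group $A_0N_0$. There are finitely many
$B$-orbits in $Z$, the Schubert cells. Let $E$ be the union of those of
codimension greater than $q$.

\begin{lemma}\label{miss}
The set $E$ is disjoint from $D$.
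\end{lemma}

\begin{proof}
Since $D=A_0N_0.C_0$, a $B$-orbit which meets $D$ contains a point
$z\in C_0$. As $G_0.z$ is open,
\[
T_zZ=T_z(A_0N_0.z)+T_z(K_0.z)\subset T_z(B.z)+T_zC_0 .
\]
Thus $B.z$ has codimension at most $q$.
\end{proof}

\begin{lemma}\label{linear}
There are linear forms $\ell_0,\ldots,\ell_q\in V^*$ whose set of common
zeros in $Z$ is $E$.
\end{lemma}

\begin{proof}
Write $B=TU$ with $T$ a maximal torus and $U$ the unipotent radical. By the
Bruhat decomposition every cell has the form $\mathcal O=U.[v_{\mathcal O}]$,
where $v_{\mathcal O}$ spans the weight space of a Weyl conjugate $\mu$ of
the highest weight. For $v\in V$ let $p_{\mathcal O}(v)$ be the coefficient
of $v_{\mathcal O}$ in the weight decomposition of $v$. Since
$uv_{\mathcal O}-v_{\mathcal O}$ involves only higher weights for $u\in U$,
the form $p_{\mathcal O}$ has no zero on $\mathcal O$.

We claim that $p_{\mathcal O}$ vanishes on every other cell of dimension at
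most $\dim\mathcal O$. In a Weyl-invariant inner product every weight
$\nu\ne\mu$ of $V$ satisfies $|\nu|\le|\mu|$, hence $(\nu,\mu)<(\mu,\mu)$.
Define $H\in\mathfrak t$ by $\nu(H)=(\nu,\mu)$. If $z=[v]\in Z$ and
$p_{\mathcal O}(v)\neq0$, then $\exp(tH).z\to[v_{\mathcal O}]$ as
$t\to+\infty$. So $\mathcal O$ lies in the closure of $B.z$, and either
$B.z=\mathcal O$ or $\dim B.z>\dim\mathcal O$. This proves the claim.

Now put
\[
\ell_j:=\sum_{\operatorname{codim}\mathcal O=j}p_{\mathcal O}.
\]
Then $\ell_j$ vanishes identically on the cells of codimension greater than
$j$ and nowhere on those of codimension $j$. The lemma follows.
\end{proof}

\subsection*{Polynomials without real zeros}

The Lie algebra $\mathfrak n_0$ is nonzero and acts nilpotently on $V$. The
span of $\mathrm{Ad}(G_0)\mathfrak n_0$ is an ideal of the simple algebra
$\mathfrak g_0$. Hence $\mathfrak g_0$ has a basis $X_1,\ldots,X_m$ of
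elements which act nilpotently on $V$. The map
\[
\gamma:\mathbb C^m\to G,\qquad \gamma(x):=\exp(x_1X_1)\cdots\exp(x_mX_m),
\]
is locally biholomorphic at $0$ and sends $\mathbb R^m$ into $G_0$. The
action of $\gamma(x)$ on $V^*$ is polynomial in $x$. Therefore, for $F\in W$,
\[
P_F(x):=F\bigl(\gamma(x)\ell_0,\ldots,\gamma(x)\ell_q\bigr)
\]
is a polynomial which depends linearly on $F$. Fix an integer $r\geq1$ which
bounds the degrees of all the $P_F$.

\begin{lemma}\label{poly}
Let $F$ be a Chow form of $C\in\mathcal C_q(Z)$. Then $P_F$ is not
identically zero. If $C\in\mathcal C_q(D)$, then $P_F$ has no zero in
$\mathbb R^m$.
\end{lemma}

\begin{proof}
By \eqref{chow} and Lemma~\ref{linear}, $P_F(x)=0$ if and only if
$\gamma(x)E$ meets $|C|$. For real $x$ the set $\gamma(x)E$ misses $D$ by
Lemma~\ref{miss}. This gives the second assertion.

For the first, consider the variety
$\{(g,y,z)\in G\times E\times|C|:\ gy=z\}$. Its fibers over $E\times|C|$
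have dimension $\dim G-n$, so its dimension is at most
\[
(\dim G-n)+(n-q-1)+q=\dim G-1 .
\]
Its projection $\{g\in G:\ gE\cap|C|\ne\emptyset\}$ thus has no interior
points, and cannot contain the image of $\gamma$.
\end{proof}

\subsection*{Bounded Chow forms}

We can now construct the normalization.

\begin{proposition}\label{bounded}
There is a bounded holomorphic map $\Phi:\mathcal C_q(D)\to W$ such that
$\Phi(C)$ is a Chow form of $C$ for every $C$.
\end{proposition}

\begin{proof}
Let $\Lambda:=\{0,1,\ldots,r\}^m\subset\mathbb R^m$. A nonzero polynomial of
degree at most $r$ cannot vanish on all of $\Lambda$. By Lemma~\ref{poly},
$\max_{a\in\Lambda}|P_F(a)|/\|F\|$ is therefore a positive continuous
function on the compact space $\mathcal C_q(Z)$. So there is a constant $c$
with
\begin{equation}\label{norm}
\|F\|\le c\max_{a\in\Lambda}|P_F(a)|\qquad
\text{for all }[F]\in\mathcal C_q(Z).
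\end{equation}

For $C=[F]\in\mathcal C_q(D)$ put $F_C:=F/P_F(0)$ and $P_C:=P_{F_C}$. These
depend holomorphically on $C$. Since $P_C(0)=1$ and $P_C$ has no real zeros,
\[
h_a(C):=\int_0^1\frac{\frac{d}{dt}P_C(ta)}{P_C(ta)}\,dt\qquad(a\in\Lambda)
\]
is a holomorphic function on $\mathcal C_q(D)$ with $e^{h_a(C)}=P_C(a)$. Its
imaginary part is the change in the argument of $P_C(ta)$ as $t$ goes from
$0$ to $1$. Write $P_C(ta)=\prod_{i=1}^r(1-\alpha_it)$ with
$\alpha_i\in\mathbb C$. Each factor moves along a line segment which avoids
$0$, so its argument changes by less than $\pi$. Hence
\[
|\operatorname{Im}h_a|<r\pi .
\]

It follows that every term of the holomorphic function
\[
\sigma:=\sum_{a\in\Lambda}e^{h_a/(3r)}
\]
takes its values in the sector $|\arg w|<\pi/3$, where
$\operatorname{Re}w\ge|w|/2$. Consequently
\[
|\sigma(C)|\ \ge\ \operatorname{Re}\sigma(C)\ \ge\
\tfrac12\max_{a\in\Lambda}|P_C(a)|^{1/(3r)}\ >\ 0 .
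\]
Define $\Phi(C):=\sigma(C)^{-3r}F_C$. By \eqref{norm}, $\|\Phi(C)\|\le 8^rc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
The map $\Phi$ takes its values in an open ball $\mathbb B\subset W$. It is
injective, because a cycle is determined by its Chow form. Holomorphic maps
do not increase the Kobayashi pseudodistance, so for $C\ne C'$
\[
d_{\mathcal C_q(D)}(C,C')\ge d_{\mathbb B}\bigl(\Phi(C),\Phi(C')\bigr)>0 .
\qedhere
\]
\end{proof}

\noindent
{\bf Remark.} The projection $W\setminus\{0\}\to\mathbb P(W)$ is a
holomorphic left inverse of $\Phi$, so $\Phi$ is an embedding. In particular
$\mathcal C_q(D)$ is even Carath\'eodory-hyperbolic. Furthermore, the proof
uses neither the value of $d$ nor the irreducibility of $\mathcal C_q(Z)$.
It applies unchanged to the space of all effective $q$-cycles in $D$ of any
fixed degree.

\section{Lie group structure of $\Aut(D)$}\label{s:aut}

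Let $\widehat{\mathfrak q}$ be the subalgebra of $\mathfrak g$ generated by
the Lie algebras $\mathfrak k$ and $\mathfrak q$ of $K$ and $Q$. There are
two cases, according to whether or not it is proper.

\subsection*{The holomorphically convex case}

The following is well known (\cite{W}, \cite{FHW}, \S4.4). We include a
proof, based on standard facts about symmetric spaces (\cite{He}, Chapters VI
and VIII).

\begin{proposition}\label{convex}
If $\widehat{\mathfrak q}\ne\mathfrak g$, then $D$ is holomorphically convex
and its Remmert reduction is a bundle with fiber $C_0$ over a bounded
symmetric domain.
\end{proposition}

\begin{proof}
Let $\widehat Q\supset Q$ be the parabolic subgroup with Lie algebra
$\widehat{\mathfrak q}$ and $\pi:Z\to G/\widehat Q$ the projection. Then
$\pi(D)$ is an open $G_0$-orbit of positive dimension, and its isotropy
group $G_0\cap\widehat Q$ contains $K_0$. Since $\mathfrak k_0$ is a maximal
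subalgebra of $\mathfrak g_0$ and its normalizer in $G_0$ is $K_0$, this
isotropy group equals $K_0$. So $\pi(D)$ is $G_0/K_0$ with an invariant
complex structure. It is therefore a Hermitian symmetric space of noncompact
type, hence a bounded symmetric domain, and in particular Stein. The map
$D\to\pi(D)$ is a homogeneous bundle with compact connected fiber
$K_0.z_0=C_0$. Being proper with Stein base and connected fibers, it is the
Remmert reduction.
\end{proof}

\subsection*{Extension of sections}

For the other case we need an algebraic lemma. We write $\mathcal U$ for
universal enveloping algebras and $\mathcal U_j$ for the elements of degree
at most $j$.

\begin{lemma}\label{finite}
Suppose that $\widehat{\mathfrak q}=\mathfrak g$. If $f$ is a vector in a
$\mathfrak g$-module such that $\mathcal U(\mathfrak k)f$ and
$\mathcal U(\mathfrak q)f$ are finite-dimensional, then so is
$M:=\mathcal U(\mathfrak g)f$.
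\end{lemma}

\begin{proof}
Call $X\in\mathfrak g$ \emph{locally finite} if $M$ is a union of
finite-dimensional $X$-invariant subspaces. Let $\mathfrak l$ be the span of
these elements. The subspaces
$\mathcal U_j(\mathfrak g)\,\mathcal U(\mathfrak k)f$ show that
$\mathfrak k\subset\mathfrak l$, and likewise
$\mathfrak q\subset\mathfrak l$.

Let $X$ and $Y$ be locally finite. Then $e^{tX}$ is defined on $M$, and
$e^{t\operatorname{ad}X}Y$ acts as $e^{tX}Ye^{-tX}$, so it is locally finite
as well. Differentiating at $t=0$ gives $[X,Y]\in\mathfrak l$. Thus
$\mathfrak l$ is a subalgebra, and so $\mathfrak l=\mathfrak g$. Choose a
basis $Y_1,\ldots,Y_m$ of $\mathfrak g$ consisting of locally finite
elements. By the Poincar\'e--Birkhoff--Witt theorem
$M=\mathbb C[Y_1]\cdots\mathbb C[Y_m]f$, which is finite-dimensional.
\end{proof}

\begin{proposition}\label{extension}
If $\widehat{\mathfrak q}=\mathfrak g$ and $L$ is a $G$-homogeneous
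holomorphic line bundle on $Z$, then every holomorphic section of $L$ over
$D$ extends holomorphically to $Z$.
\end{proposition}

\begin{proof}
For a suitable character $\chi$ of $Q$, a section over $D$ is a holomorphic
function $f$ on $\{g\in G:\ gz_0\in D\}$ with $f(gy)=\chi(y)f(g)$ for
$y\in Q$. Since $C_0$ is compact, there is an open neighborhood $\Omega$ of
$1\in G$ with $\Omega.C_0\subset D$. Let $\mathfrak g$ act on the
holomorphic functions on $\Omega$ by left-invariant vector fields, and
regard $f$ as a vector in this module. Clearly
$\mathcal U(\mathfrak q)f=\mathbb Cf$.

For $g\in\Omega$ the function $k\mapsto f(gk)$ is defined on all of $K$ and
is a section of $L$ over the compact manifold $C_0=K.z_0$. The space of such
sections has a finite basis $\phi_1,\ldots,\phi_s$. So there are functions
$b_i$ on $\Omega$ with $f(gk)=\sum_ib_i(g)\phi_i(k)$. Differentiating at
$k=1$ we find that $uf=\sum_i(u\phi_i)(1)\,b_i$ for every
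$u\in\mathcal U(\mathfrak k)$. Hence $\dim\mathcal U(\mathfrak k)f\le s$.

By Lemma~\ref{finite}, $M=\mathcal U(\mathfrak g)f$ is finite-dimensional.
As $G$ is simply connected, the action on $M$ integrates to a holomorphic
representation $\rho$ of $G$. The function $\tilde f(g):=(\rho(g)f)(1)$ is
holomorphic on $G$, and $(u\tilde f)(1)=(uf)(1)$ for all
$u\in\mathcal U(\mathfrak g)$. Thus $\tilde f=f$ near $1$. Since $Q$ is
connected, $\rho(y)f=\chi(y)f$ for $y\in Q$, so $\tilde f$ is a section of
$L$ over $Z$. It agrees with the given section near $z_0$, and hence on the
connected set $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Suppose first that $\widehat{\mathfrak q}\ne\mathfrak g$. By hypothesis the
fiber in Proposition~\ref{convex} is a point, so $D$ is a bounded symmetric
domain. By H.~Cartan's theorem the automorphism group of a bounded domain is
a Lie group acting smoothly (\cite{N}, Chapter 9).

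Now let $\widehat{\mathfrak q}=\mathfrak g$. The anticanonical bundle
$L=\bigwedge^nTZ$ of a flag manifold is very ample. We use
$\Gamma:=\Gamma(Z,L)$ to embed $Z$ in $\mathbb P(\Gamma^*)$. An automorphism
$\varphi$ of $D$ acts on $L|_D$ through its differential. It therefore acts
linearly on $\Gamma(D,L)$, which equals $\Gamma$ by
Proposition~\ref{extension}, and the embedding of $D$ is equivariant for
this action. So $\varphi$ is the restriction of a projective transformation.
This transformation preserves $D$, and hence its Zariski closure $Z$.
Consequently restriction maps the group
\[
S:=\{h\in\mathrm{PGL}(\Gamma^*):\ h(Z)=Z,\ h(Z\setminus D)=Z\setminus D\}
\]
continuously onto $\Aut(D)$.

As the stabilizer of two compact sets, $S$ is closed in
$\mathrm{PGL}(\Gamma^*)$. It is thus a Lie group acting smoothly on $D$.
Finally, $D$ lies in no finite union of hyperplanes, so it contains a
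projective frame. A projective transformation is determined by the image of
a frame and depends continuously on it. Hence $S\to\Aut(D)$ is an
isomorphism of topological groups.
\end{proof}

\end{document}
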